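\documentclass[11pt]{article}
\usepackage{times,fullpage,booktabs,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dhel}{d_{\mathrm H}}
\newcommand{\dchi}{d_{\chi^2}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{Testing Bayesian Networks: The Square-Root Law Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study {\em identity testing} of $n$-dimensional Bayes nets on a known graph of bounded in-degree. For product distributions, and for Bayes nets satisfying a balancedness condition, $\Theta(\sqrt n)$ samples are necessary and sufficient at constant distance. Without that condition the known bounds were $\Omega(\sqrt n)$ and $\tilde O(n)$, the latter being the cost of learning. We show that neither exponent is the right one. There are binary Bayes nets of in-degree two for which identity testing needs $\Omega(n^{49/97})$ samples, so the square-root law fails by a polynomial factor. On the other hand, every Bayes net with $N$ parameters, on any graph and over any alphabet, can be tested in polynomial time with $\tilde O(N^{3/5}/\eps^2)$ samples. Knowing the graph is therefore always enough to make testing polynomially cheaper than learning.
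\end{abstract}

\section{Introduction}

This work asks how much cheaper it is to test a {\em structured high-dimensional distribution} than to learn it. In the {\em identity testing problem} an algorithm receives a reference distribution $Q$ and samples from an unknown $P$. It must tell $P=Q$ apart from $P$ being $\eps$-far from $Q$. For unstructured distributions on $N$ points and constant $\eps$, learning takes $\Theta(N)$ samples and testing takes $\Theta(\sqrt N)$ \cite{Pan08,VV14}.

On $\Sigma^n$ both bounds are exponential in $n$, so one assumes that $P$ and $Q$ come from a family with few parameters. The hope is that testing then costs the square root of the number of parameters. We call this the {\em square-root law}. It holds for product distributions over a binary alphabet \cite{CDKS,DP17}. Bhattacharyya, Gayen, Kandasamy and Vinodchandran \cite{BGKV} extended it to every alphabet, with the bound $\Theta(\sqrt{n|\Sigma|}/\eps^2)$.

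Product distributions are the Bayes nets on the empty graph, and the natural next case is an arbitrary known graph of bounded in-degree. Canonne, Diakonikolas, Kane and Stewart \cite{CDKS} proved the square-root law there when $Q$ is {\em balanced}. This means that conditional probabilities are not too close to $0$ or $1$, and that no configuration of the parents of a node is too rare. The condition was introduced for technical reasons, but it excludes every network with a deterministic node or a very rare event. To our knowledge, the best published bound without it is $\tilde O(n/\eps^2)$ \cite{DP17}, which is what learning costs. This leaves two basic questions. Does the square-root law hold for all Bayes nets on a known graph? Is testing them cheaper than learning them at all?

\subsection{Our Contributions}

We answer the first question negatively and the second positively. Table~\ref{tab} places the results among the earlier ones.

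\begin{table}[h]
\centering
\caption{\footnotesize Sample complexity of identity testing for binary Bayes nets on $n$ nodes, at constant distance and constant in-degree $d\ge2$ (except in the first row).}
\label{tab}
\begin{tabular}{lll}
\toprule
Setting & Upper bound & Lower bound\\
\midrule
Product distributions & $O(\sqrt n)$ \cite{CDKS,DP17} & $\Omega(\sqrt n)$ \cite{CDKS,DDK}\\
Known graph, balanced $Q$ & $O(\sqrt n)$ \cite{CDKS} & $\Omega(\sqrt n)$ \cite{CDKS}\\
Known graph, any $Q$ (earlier) & $\tilde O(n)$ \cite{DP17} & $\Omega(\sqrt n)$ \cite{CDKS}\\
Known graph, any $Q$ (this paper) & $\tilde O(n^{3/5})$, Theorem~\ref{thm:ub} & $\Omega(n^{49/97})$, Theorem~\ref{thm:lb}\\
Unknown graph & $\tilde O(n)$ \cite{CDKS} & $\Omega(n)$ \cite{CDKS}\\
\bottomrule
\end{tabular}
\end{table}

Both results come from one phenomenon. In a product distribution, every sample carries information about every marginal. In a Bayes net, a sample informs us about an entry of a conditional probability table only if the corresponding parent configuration occurs. A barely visible change early in the network can {\em deplete} a configuration, making it much rarer under $P$ than under $Q$. A large change to the table can then hide behind the depleted configurations.

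\subsubsection*{A tester for every Bayes net}
We give a polynomial-time tester that uses $\tilde O(N^{3/5}/\eps^2)$ samples, where $N$ is the number of parameters. It assumes nothing about the graph, the alphabet or the tables, and it detects farness in Hellinger distance. The tester combines a test of the conditional probabilities with a test of the frequencies of parent configurations. A change escapes the first test only by being spread over very many depleted configurations, and so much depletion is caught by the second.

\subsubsection*{Failure of the square-root law}
We construct binary Bayes nets of in-degree and out-degree two that need $\Omega(n^{49/97})$ samples, where $49/97>0.505$. Thus balancedness cannot be dropped from the theorem of \cite{CDKS}, whatever tester is used. In the basic gadget, a sample picks a subcube and tosses one coin for each of its points. The alternative biases the coins on a hidden affine subspace, and deletes all subcubes meeting that subspace except those of one hidden direction. The directions come from an error-correcting code, which makes the deleted mass small. A Fourier-analytic compensation then makes the deletion invisible.

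\medskip
We do not determine the exact exponent. For every fixed in-degree $d\ge 2$, our results place it between $49/97$ and $3/5$.

\subsection{Related Work}

Testing of graphical models began with \cite{CDKS,DP17,DDK}. For a $(c,C)$-balanced reference with $c=\tilde\Omega(1/\sqrt n)$ and $C=\tilde\Omega(d\eps^2/\sqrt n)$, the tester of \cite{CDKS} uses $O(2^{d/2}\sqrt n/\eps^2)$ samples. Here $c$ bounds the conditional probabilities away from $0$ and $1$, and $C$ bounds the probabilities of parent configurations from below. The assumption-free testers of \cite{DP17} localize the Hellinger distance to one node and its parents, which costs a factor of $n$. The tolerant testers for Bayes nets in \cite{BGKV} proceed by learning. Later work \cite{BCY,CY24,CPSY} treats unknown graphs, where linear dependence on $n$ is unavoidable.

Several of our tools have precedents. Our conditional statistic is a variant of the chi-squared statistics of \cite{CDVV,ADK,CDKS}. Its variance bound has the same shape as the one in \cite{ADK,BGKV}, but we prove it for dependent counts. Our second statistic is the usual unbiased estimator of a squared $\ell_2$ distance, as in \cite{CQ10,CDVV}. Lemma~\ref{lem:signal} rests on a stopped form of the Hellinger chain rule \cite{Jay09,FHQR}. The lower bound uses the second moment method, as in \cite{Pan08}. Its pattern of directions, with one complementary pair and all other pairs overlapping, is that of a Bollob\'as set-pair system \cite{Bol65}.

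\section{Preliminaries and Formal Statements of Results}

For distributions on a finite set, let
\[
\dtv(P,Q)=\tfrac12\sum_x|P(x)-Q(x)|,\qquad
\dhel^2(P,Q)=\tfrac12\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2,
\]
and $\dchi(P,Q)=\sum_xP(x)^2/Q(x)-1$. Note that $1-\dhel^2(P,Q)=\sum_x\sqrt{P(x)Q(x)}$.

\begin{fact}[folklore]\label{fact:dist}
$\dhel$ is a metric, $\dhel^2\le\dtv\le\sqrt2\,\dhel$, and $\dtv\le\frac12\sqrt{\dchi}$. The quantity $1-\dhel^2$ is multiplicative over independent components. Every event $E$ satisfies $(\sqrt{P(E)}-\sqrt{Q(E)})^2\le2\dhel^2(P,Q)$.
\end{fact}

\begin{fact}[Efron--Stein; see {\cite[Section 3.1]{BLM}}]\label{fact:es}
Let $G$ be a square-integrable function of $m$ independent random variables. For each $k$, let $G_k$ be a square-integrable function of all of them but the $k$-th. Then $\Var[G]\le\sum_k\E[(G-G_k)^2]$.
\end{fact}

\begin{definition}
Consider a directed acyclic graph (DAG) on $[n]$ in which node $i$ has parent set $\mathrm{pa}(i)$ and a finite alphabet $\Sigma_i$ with $|\Sigma_i|\ge2$. A {\em Bayes net} on it is a distribution of the form $P(x)=\prod_iP_i(x_i\mid x_{\mathrm{pa}(i)})$. Its {\em number of parameters} is $N=\sum_i(|\Sigma_i|-1)\prod_{j\in\mathrm{pa}(i)}|\Sigma_j|$.
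\end{definition}

For a common alphabet $\Sigma$ and in-degree $d$ we have $N\le n|\Sigma|^{d+1}$. A tester receives the DAG and the tables of $Q$, and $P$ is promised to be a Bayes net on the same DAG. The tester must be correct with probability at least $2/3$.

\subsection{Formal Statements of Main Results}

\begin{theorem}[Identity tester for arbitrary Bayes nets]\label{thm:ub}
For every DAG with $N$ parameters, every Bayes net $Q$ on it, and every $0<\eps<1$, there is a tester for $P=Q$ versus $\dhel(P,Q)>\eps$ that takes
\[
O\big(N^{3/5}\log^4(2N/\eps)/\eps^2\big)
\]
samples from $P$ and runs in time $\mathrm{poly}(N,1/\eps)$. The same bound holds for $P=Q$ versus $\dtv(P,Q)>\eps$.
\end{theorem}

\begin{theorem}[Identity testing lower bound]\label{thm:lb}
For every large enough $n$ there is a DAG on $n$ binary nodes, with in-degree and out-degree at most $2$, that has the following property. For every $0<\eps\le3/4$ there is a Bayes net $Q$ on it for which testing $P=Q$ versus $\dhel(P,Q)>\eps$ needs $\Omega(n^{49/97}/\eps^2)$ samples. In particular, testing $P=Q$ versus $\dtv(P,Q)>1/2$ needs $\Omega(n^{49/97})$ samples.
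\end{theorem}

\section{An Efficient Identity Tester}

\subsection{Coins and Preprocessing}

We first rewrite a Bayes net as a sequence of coin tosses. Go through the nodes in topological order. For each node and each configuration of its parents, go through all symbols but the last, asking whether the node takes that symbol. This lists $N$ {\em coins}. Coin $a$ is {\em tossed}, written $I_a=1$, if its parent configuration occurs and no earlier symbol was accepted. Let $Y_a$ be its outcome, with $Y_a=0$ if $I_a=0$.

The vector $Y$ encodes the sample injectively. The indicator $I_a$ is {\em predictable}: it is a function of $Y_{<a}$ that does not depend on the tables. Given $Y_{<a}$, a tossed coin has a fixed bias, which we call $p_a$ under $P$ and $q_a$ under $Q$. Undefined biases are chosen arbitrarily, with $p=q$ if $P=Q$. By renaming the outcomes we may assume $q_a\le1/2$.

Put $\delta_a=p_a-q_a$ and $h_a=\dhel^2(\Bern(p_a),\Bern(q_a))$. Since $q_a\le 1/2$, we have $h_a\le\delta_a^2/(2(p_a+q_a))+\delta_a^2$. Also $h_a\le|\delta_a|$. Hence
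\begin{equation}\label{eq:h}
h_a\le\frac{2\delta_a^2}{p_a+q_a}\qquad\text{and}\qquad h_a\le p_a+q_a .
\end{equation}

With $C$ a large absolute constant, fix
\[
L=\Big\lceil\log_2\frac{250N}{\eps^2}\Big\rceil,\quad \omega=2^{-L},\quad \zeta=\frac{\eps^2}{16L},\quad \lambda=100L,\quad m=\Big\lceil \frac{CN^{3/5}L^4}{\eps^2}\Big\rceil .
\]
For each {\em level} $\ell\in\{0,\dots,L-1\}$ let
\[
t_\ell=2^{-\ell},\qquad \Delta_\ell=Nt_\ell/\zeta,\qquad \tau_\ell=\sqrt N\min\{1,mt_\ell\},\qquad \tau'_\ell=t_\ell\sqrt{N\Delta_\ell}/m .
\]
We drop the subscript when the level is fixed. Since $t\ge\omega>\eps^2/(500N)$, for large $C$ we have
\begin{equation}\label{eq:m}
m\ge4,\qquad m\sqrt N\,\omega\ge256,\qquad \tau\ge1,\qquad \sqrt\Delta\le mt\sqrt N .
\end{equation}
(The last inequality is $m^2t\zeta\ge1$.)

We group the coins by how often $Q$ tosses them. We also ignore a few tosses, so that no sample contributes too many tosses to one group.

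\begin{lemma}\label{lem:pre}
In time $\mathrm{poly}(N,1/\eps)$, using only $Q$, one can find with probability $0.99$ disjoint sets $\mathcal C_0,\dots,\mathcal C_{L-1}\subseteq[N]$ and efficiently computable predictable indicators $V_a\le I_a$, vanishing for $a\notin\bigcup_\ell\mathcal C_\ell$, such that:
\begin{enumerate}
\item[(1)] $t_\ell/4\le\E_Q[V_a]\le t_\ell$ for all $a\in\mathcal C_\ell$;
\item[(2)] $\sum_{a\in\mathcal C_\ell}V_a\le\Delta_\ell$ always;
\item[(3)] $Q(V_a\ne I_a\text{ for some }a)\le\eps^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\mathcal R_0=[N]$ and $I_a^{-1}=I_a$. We maintain $\E_Q[I_a^{\ell-1}]\le t_\ell$ for $a\in\mathcal R_\ell$. At level $\ell$ define, for $a\in\mathcal R_\ell$, the predictable indicator
\[
I_a^\ell=I_a^{\ell-1}\cdot\one\Big[\sum_{b\in\mathcal R_\ell,\ b\le a}I_b^{\ell-1}\le\Delta_\ell\Big].
\]
Choose $\mathcal C_\ell\subseteq\mathcal R_\ell$ to contain every $a$ with $\E_Q[I_a^\ell]>t_\ell/2$ and no $a$ with $\E_Q[I_a^\ell]<t_\ell/4$. By Chernoff bounds, $O(\log(2NL)/\omega)$ simulated samples of $Q$ per level suffice to make all these choices correctly with probability $0.99$. Set $V_a=I_a^\ell$ for $a\in\mathcal C_\ell$, and $\mathcal R_{\ell+1}=\mathcal R_\ell\setminus\mathcal C_\ell$. The invariant is preserved, and (1) and (2) hold.

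By Markov's inequality, the cap at level $\ell$ is exceeded with $Q$-probability at most $Nt_\ell/\Delta_\ell=\zeta$. Each $a\in\mathcal R_L$ has $\E_Q[I_a^{L-1}]\le\omega$. So the probability in (3) is at most $L\zeta+N\omega\le\eps^2/8$.
\end{proof}

From now on we assume that the preprocessing has succeeded.

\subsection{Locating the Difference}

If $P$ is far from $Q$, then some group contains a set of similar coins that carry a good part of the distance, even if we count only a bounded load per sample. Let $\sigma=\eps^2/(1000L^3)$.

\begin{lemma}\label{lem:signal}
Suppose $\dhel(P,Q)>\eps$. Then there are a level $\ell$, a set $J\subseteq\mathcal C_\ell$, numbers $u,h\in(0,1]$ and indicators $U_a\le V_a$ such that
\[
|J|uh\ge\sigma,\qquad uh\ge\omega/4,\qquad u\le4t_\ell,\qquad \sum_{a\in J}U_a\le2/h\ \text{ always},
\]
and every $a\in J$ has $h_a\ge h$ and $\E_P[U_a]\ge u$.
\end{lemma}

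\begin{proof}
Let $A_a=1$ if $V_b=I_b$ for all $b\le a$, and if for all $b<a$,
\[
\sum_{b'\le b}I_{b'}h_{b'}\le1,\qquad Q(Y_{\le b})\le4P(Y_{\le b}),\qquad P(Y_{\le b})\le4Q(Y_{\le b}).
\]
Otherwise let $A_a=0$. These indicators are predictable and nonincreasing in $a$. Put $U_a=A_aI_a\le V_a$, $u_a=\E_P[U_a]$ and $S=\sum_au_ah_a$. By construction $\sum_aU_ah_a\le2$ and $u_a\le4\E_Q[V_a]$.

Let $P'$ use bias $p_a$ when $A_a=1$ and bias $q_a$ otherwise. It agrees with $P$ on each prefix $Y_{\le a}$ with $A_a=1$. Passing from prefixes of length $a-1$ to prefixes of length $a$ decreases $\sum\sqrt{P'Q}$ by
\[
h_a\sum_{y_{<a}}\sqrt{P'(y_{<a})Q(y_{<a})}\;U_a(y_{<a})\le2u_ah_a .
\]
Hence $\dhel^2(P',Q)\le2S$.

Next we bound $P'(A_N=0)$, according to the condition that fails first. We use the last part of Fact~\ref{fact:dist} in the first, third and fourth cases.
\begin{itemize}
\item[-] The event that some $V_a\neq I_a$ has $P'$-probability at most $2(\eps^2/8)+4\dhel^2(P',Q)\le\eps^2/4+8S$.
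\item[-] If the load condition fails first, then $\sum_aU_ah_a>1$. This has probability at most $S$.
\item[-] The event $E$ that $Q\le4P$ fails first is a disjoint union of prefixes on which $Q>4P'$. So $Q(E)\ge4P'(E)$, and $P'(E)\le2\dhel^2(P',Q)\le4S$.
\item[-] Likewise, the event $E$ that $P\le4Q$ fails first has $P'(E)\ge4Q(E)$. So $P'(E)\le8\dhel^2(P',Q)\le16S$.
\end{itemize}
Therefore $\dhel^2(P,P')\le\dtv(P,P')\le P'(A_N=0)\le\eps^2/4+29S$. The triangle inequality gives $\eps^2<\eps^2/2+62S$, so $S>\eps^2/124$.

Coins with $u_ah_a\le\omega$ contribute at most $\eps^2/250$ to $S$, so the others contribute at least $\eps^2/250$. Each of the others lies in some $\mathcal C_\ell$ and has $u_a,h_a\in(\omega,1]$. Split them into at most $L^3$ buckets by their level and by the dyadic intervals $(u,2u]\ni u_a$ and $(h,2h]\ni h_a$. Let $J$ be the bucket with the largest contribution. Then $4|J|uh\ge\eps^2/(250L^3)$, and the remaining claims are immediate.
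\end{proof}

\subsection{The Two Statistics}

Fix a level $\ell$. All sums over $a$ in this subsection range over $\mathcal C_\ell$ unless indicated otherwise.

\paragraph{The conditional test.}
Take $m$ samples from $P$, indexed by superscripts, and let $K_a=\sum_kV_a^{k}$. Define
\[
w_a=\frac1{K_aq_a+1/\tau},\qquad
T_a=w_a\sum_{k\ne k'}V_a^kV_a^{k'}(Y_a^k-q_a)(Y_a^{k'}-q_a),
\]
and put $T=\sum_aT_a$ and $Z=\sum_a\one[K_a\ge2]$. The test rejects if $Z>\lambda\tau^2$ or $T>\lambda\tau$.

Given all outcomes of coins before $a$, the mean of $T_a$ is $d_a=w_aK_a(K_a-1)\delta_a^2\ge0$. We call $D=\sum_ad_a$ the {\em drift}. The next lemma is a martingale variance calculation, which we give in the Appendix.

\begin{lemma}\label{lem:mart}
If $P=Q$, the conditional test rejects with probability at most $1/\lambda+4/\lambda^2$. There is an absolute constant $C_1$ such that, for every $P$, the probability that $D\ge C_1\lambda\tau$ and the test accepts is at most $1/20$.
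\end{lemma}

The counts $K_a$ may be strongly dependent, so a large expected drift is not enough. The cap $\Gamma$ below provides concentration.

\begin{lemma}\label{lem:drift}
There is an absolute constant $C_2\ge1$ with the following property. Let $\ell,J,u,h$ be as in Lemma~\ref{lem:signal}. Let $J'\subseteq J$ and $v\ge u/32$. For $a\in J'$, let $B_a\le V_a$ be indicators with $\E_P[B_a]\ge v$, and suppose $\sum_{a\in J'}B_a\le\Gamma$ always. Put $\psi=\min\{mv,(mv)^2\}$. If
\[
|J'|\psi\ge C_2\Gamma\qquad\text{and}\qquad h|J'|\psi\ge C_2\lambda\tau,
\]
then the conditional test at level $\ell$ rejects with probability at least $9/10$.
\end{lemma}

\begin{proof}
Thinning the $B_a$ with independent randomness for each sample, we may assume $\E_P[B_a]=v$. Then $K_a'=\sum_kB_a^k$ is binomial with parameters $m,v$, and $K'_a\le K_a$. Let $b=\max\{1,mv/2\}$ and $G=\sum_{a\in J'}(K'_a-b)_+$.

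We first show $D\ge hG/4$. If $mt\ge1$, then $\tau bh\ge\sqrt N\,muh/64$. If $mt<1$, then $\tau bh\ge\sqrt N\,mth\ge\sqrt N\,muh/4$. In both cases $\tau bh\ge1$, by $uh\ge\omega/4$ and \eqref{eq:m}. So if $K'_a>b$, then \eqref{eq:h} gives $1/\tau\le K_a(p_a+q_a)$, and hence
\[
d_a\ge\frac{(K_a-1)\delta_a^2}{2(p_a+q_a)}\ge\frac{h(K'_a-b)}4 .
\]

Next, $\E(K'_a-b)_+\ge\psi/20$. For $mv\ge2$ this follows from Jensen's inequality. For $mv<2$ the expectation is $mv-1+(1-v)^m$. As a function of $v$, this vanishes at $0$ together with its derivative, and its second derivative is at least $m(m-1)e^{-2}$ on $[0,2/m]$. So it is at least $(mv)^2/20$.

Let $G_k$ be $G$ computed without sample $k$. Then $0\le G-G_k\le\sum_{a\in J'}B_a^k\one[K'_a\ge2]\le\Gamma$. Fact~\ref{fact:es} gives
\[
\Var[G]\le\Gamma\sum_{a\in J'}\E\big[K'_a\one[K'_a\ge2]\big]\le\Gamma|J'|\psi,
\]
because $K\one[K\ge2]\le\min\{K,K(K-1)\}$. By Chebyshev's inequality, $G\ge|J'|\psi/40$ except with probability $1600/C_2$. In that case $D\ge C_2\lambda\tau/160$. Take $C_2=\max\{32000,160C_1\}$ and apply Lemma~\ref{lem:mart}.
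\end{proof}

\paragraph{The frequency test.}
Write $V=(V_a)_{a\in\mathcal C_\ell}$ and $e=\E_P[V]-\E_Q[V]$. Let $X_1,X_2$ be independent copies of the average of $V$ over $m$ samples from $P$ minus its average over $m$ simulated samples from $Q$. The test rejects if $\langle X_1,X_2\rangle>\lambda\tau'$.

\begin{lemma}\label{lem:freq}
If $P=Q$, the frequency test rejects with probability at most $4/\lambda^2$. There is an absolute constant $C_3$ such that if $\|e\|_2^2\ge C_3\lambda\tau'$, then it rejects with probability at least $9/10$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the covariance matrix of $X_1$, and $F$ its Frobenius norm. The statistic has mean $\|e\|_2^2$ and variance $F^2+2e^\top\Lambda e\le F^2+2F\|e\|_2^2$.

Under either $P$ or $Q$, the covariance matrix of $V$ lies between $0$ and $\E[VV^\top]$ in the semidefinite order. By Lemma~\ref{lem:pre}(2), its squared Frobenius norm is therefore at most
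\[
\sum_{a,b}\E[V_aV_b]^2\le\sum_a\E[V_a]\,\E\Big[V_a\sum_bV_b\Big]\le\Delta\,\|\E[V]\|_2^2 .
\]
Since $\|\E_Q[V]\|_2\le t\sqrt N$, we get
\[
F\le\frac{\sqrt\Delta}m\big(2t\sqrt N+\|e\|_2\big)\le2\tau'+\sqrt{\tau'}\,\|e\|_2,
\]
where the last step uses $\Delta/m^2\le\tau'$, from \eqref{eq:m}. If $P=Q$, the variance is at most $4\tau'^2$. If $\|e\|_2^2\ge C_3\lambda\tau'$, then $F\le3\|e\|_2^2/\sqrt{C_3}$. Chebyshev's inequality gives both claims when $C_3$ is large.
\end{proof}

\subsection{The Tester and Its Analysis}

\begin{algorithm}[H]
\caption{Given a Bayes net $Q$ and samples from a Bayes net $P$ on the same DAG, decide $P=Q$ (`yes') versus $\dhel(P,Q)>\eps$ (`no').}
Compute the sets $\mathcal C_\ell$ and indicators $V_a$ of Lemma~\ref{lem:pre}\;
Take $2m$ samples from $P$ and simulate $2m$ samples from $Q$\;
\For{$\ell=0$ \KwTo $L-1$}{
Run the conditional test at level $\ell$ on the first $m$ samples from $P$\;
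Run the frequency test at level $\ell$\;
}
Output `no' if any test rejected, and `yes' otherwise\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The sample and time bounds are clear, and the statement for $\dtv$ follows from Fact~\ref{fact:dist}. If $P=Q$, some test rejects with probability at most $L(1/\lambda+8/\lambda^2)<0.02$.

Suppose $\dhel(P,Q)>\eps$, and take $\ell,J,u,h,U_a$ from Lemma~\ref{lem:signal}. We show that one of the two tests at level $\ell$ rejects with probability at least $9/10$. For large $C$,
\begin{equation}\label{eq:sm}
\sigma m\ge512\,C_2\lambda\sqrt N .
\end{equation}

{\em Case 1: $\sigma m\min\{1,mu\}\ge C_2\lambda\tau$.} Apply Lemma~\ref{lem:drift} with $J'=J$, $B_a=U_a$, $v=u$ and $\Gamma=2/h$. We have $h|J|\psi\ge\sigma m\min\{1,mu\}\ge C_2\lambda\tau\ge2C_2$, so both of its conditions hold.

\smallskip
Assume from now on that Case 1 fails. Then \eqref{eq:sm} forces $mu<1$, and so $u<C_2\lambda\tau/(\sigma m^2)$. Hence $J$ is large: $|J|\ge\sigma/u>\sigma^2m^2/(C_2\lambda\tau)$. Using $\tau\le\sqrt{Nmt}$ and $\sqrt{N\Delta}=N\sqrt{t/\zeta}$, we obtain
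\begin{equation}\label{eq:big}
\frac{m|J|t}{\sqrt{N\Delta}}\ \ge\ \frac{\sigma^2\sqrt\zeta}{C_2\lambda}\cdot\frac{m^{5/2}}{N^{3/2}}\ \ge\ 128\max\{C_2,C_3\}\,\lambda .
\end{equation}
The last step holds for large $C$, since the middle expression is $\Omega(C^{5/2}L^{5/2})$. This is where the exponent $3/5$ is used.

{\em Case 2: at least half of the $a\in J$ have $\E_P[V_a]\le t/8$.} These coins are depleted, since $\E_Q[V_a]\ge t/4$. By \eqref{eq:big}, $\|e\|_2^2\ge|J|t^2/128\ge C_3\lambda\tau'$. So Lemma~\ref{lem:freq} applies.

{\em Case 3: the set $J'=\{a\in J:\E_P[V_a]>t/8\}$ has size at least $|J|/2$.} Apply Lemma~\ref{lem:drift} with $B_a=V_a$, $v=t/8\ge u/32$ and $\Gamma=\min\{N,\Delta\}$. Here
\[
|J'|\psi\ge m|J|t\min\{1,mt\}/128 .
\]
Since $t\ge u/4$, \eqref{eq:sm} gives $h|J'|\psi\ge\sigma m\min\{1,mt\}/512\ge C_2\lambda\tau$. By \eqref{eq:big}, $|J'|\psi\ge C_2\sqrt{N\Delta}\min\{1,mt\}$. This is at least $C_2\Gamma$, because $\sqrt{N\Delta}\ge\min\{N,\Delta\}$ and, by \eqref{eq:m}, $\sqrt{N\Delta}\,mt\ge\Delta$.

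Including the failure probability of the preprocessing, the error is always below $1/3$.
\end{proof}

\section{Lower Bound}

We build a gadget with about $K^{48}$ nodes whose perturbation is as hard to find as if the gadget had $K^{49}$ parameters. The hard instance consists of many independent, rarely active copies of it. Notation in this section is independent of the previous one.

\subsection{The Gadget}

Fix an integer $r\ge1$, and put
\[
K=2^r,\qquad f=12r,\qquad R=K2^{4f}=K^{49},\qquad \mu=\frac1{2K^2}.
\]
For $y\in(\F_2^2)^f$, let $\wt(y)$ be the number of nonzero blocks $y_i\in\F_2^2$.

\begin{lemma}\label{lem:code}
There is a linear map $\gamma:\F_2^r\to(\F_2^2)^f$ such that $W:=\frac1K\sum_{v\ne0}2^{-\wt(\gamma(v))}$ satisfies $W\le K^{-8}$ and $2^fW^2\le K^{-4}$.
\end{lemma}

\begin{proof}
For a uniformly random linear map and $v\neq0$, we have $\E[2^{-\wt(\gamma(v))}]=(\frac14+\frac34\cdot\frac12)^f=(5/8)^f$. So some $\gamma$ has $W\le(5/8)^f$. Now use $(5/8)^{12}<2^{-8}$ and $(25/32)^{12}<2^{-4}$.
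\end{proof}

Let $\mathcal E=[f]\times\F_2^2$, a set of $4f$ coordinates. We call the elements of $\F_2^{\mathcal E}$ {\em points}. For $S\subseteq\mathcal E$, we identify $\F_2^S$ with the subspace of points supported on $S$. Each {\em type} $u\in\F_2^r$ has a set of $f$ free coordinates,
\[
F_u=\{(i,\gamma_i(u)):i\in[f]\}.
\]
A {\em cell} is a pair $c=(u,x)$ with $x\in\F_2^{\mathcal E\setminus F_u}$. Its points are those of the subcube $x+\F_2^{F_u}$. There are $M=K2^{3f}$ cells.

\begin{definition}[Reference gadget]
A sample of $Q_0$ consists of a uniformly random cell $c$, together with an independent uniform sign $y_j\in\{\pm1\}$ for each point $j\in c$.
\end{definition}

The alternatives are indexed by $\theta=(w,\alpha,z,s)$. Here $w$ is a type, $\alpha=(\alpha_{i,g})\in(\F_2^2)^{\mathcal E}$, $z$ is a point, and $s$ assigns a sign $s_j$ to each point $j$. For each type $u$, define $\xi_u\in\F_2^{\mathcal E}$ by
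\[
\xi_u(i,g)=\langle\alpha_{i,g},\ \gamma_i(u)+g\rangle .
\]
The map $u\mapsto\xi_u$ is affine, and $\xi_u$ vanishes on $F_u$. For fixed $u$ and uniform $\alpha$, the vector $\xi_u$ is uniform in $\F_2^{\mathcal E\setminus F_u}$. Call $\alpha$ {\em good for $w$} if the restrictions of the $K$ vectors $\xi_u$ to $\mathcal E\setminus F_w$ are distinct and nonzero.

\begin{lemma}\label{lem:good}
For every $w$, a uniform $\alpha$ is good for $w$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Each $\xi_u$ has at least $2f$ independent uniform entries outside $F_w$. So some restriction is zero with probability at most $K2^{-2f}=K^{-23}$. The vector $\xi_u+\xi_{u'}$ has entries $\langle\alpha_{i,g},\gamma_i(v)\rangle$, which depend only on $v=u+u'$. Of these, $3\wt(\gamma(v))$ entries outside $F_w$ are independent and uniform. So two restrictions coincide with probability at most $\sum_{v\ne0}2^{-3\wt(\gamma(v))}\le KW\le K^{-7}$.
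\end{proof}

We draw $\theta$ as follows. The type $w$ is uniform, $\alpha$ is uniform among the values good for $w$, and $z$ and $s$ are uniform and independent of everything else.

The vectors $\xi_u$ span a space of dimension at most $r+1$. So we can choose, as a function of $(w,\alpha)$, a subspace $H\subseteq\F_2^{\mathcal E\setminus F_w}$ of dimension exactly $3f-r-1$ that is orthogonal to all $\xi_u$. Let $J=z+H$. Note that $|J|=\mu M$. Define a function on cells by $\varphi(w,x)=0$ and
\[
\varphi(u,x)=-\one[x=z\text{ on }F_w\setminus F_u]\cdot(-1)^{\langle\xi_u,x+z\rangle}\qquad(u\ne w).
\]
Put $t_u=|F_w\setminus F_u|=\wt(\gamma(u+w))$. Let $\Omega_u=\xi_u+\F_2^{F_w\setminus F_u}\subseteq\F_2^{\mathcal E\setminus F_u}$ for $u\ne w$, and let $\Omega_w=\emptyset$. Expanding the indicator in characters gives
\begin{equation}\label{eq:fourier}
\varphi(u,x)=-2^{-t_u}\sum_{\eta\in\Omega_u}(-1)^{\langle\eta,x+z\rangle}.
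\end{equation}
Since $\alpha$ is good, the sets $\Omega_u$ are pairwise disjoint and do not contain $0$. In particular $\varphi$ has mean zero. As $|\varphi|\le1$, the following definition makes sense.

\begin{definitionRe}
\end{definitionRe}
\vspace{-\baselineskip}
\begin{definition}[Perturbed gadget]
A sample of $P_\theta$ consists of a cell $c$ drawn with probability $(1+\varphi(c))/M$, together with signs $y_j$ for $j\in c$. For $j\in J$ we set $y_j=s_j$. The other signs are independent and uniform.
\end{definition}

The point of the construction is that a sample sees $J$ only through cells of the hidden type $w$.

\begin{lemma}\label{lem:ratio}
Every cell of type $w$ contains at most one point of $J$. The likelihood ratio $\rho_\theta=P_\theta/Q_0$ is
\[
\rho_\theta(c,y)=1+\varphi(c)+\one[c\text{ has type }w]\sum_{j\in J\cap c}s_jy_j .
\]
\end{lemma}

\begin{proof}
By definition, $\rho_\theta=(1+\varphi(c))\prod_{j\in J\cap c}(1+s_jy_j)$. All points of $J$ agree on $F_w$, and all points of a cell of type $w$ agree off $F_w$. This proves the first claim, and with it the formula for type $w$.

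Now let $c=(u,x)$ with $u\ne w$, and suppose $j\in J\cap c$. Then $x=j=z$ on $F_w\setminus F_u$. Since $\xi_u$ vanishes on $F_u$, also $\langle\xi_u,x+z\rangle=\langle\xi_u,j+z\rangle=0$. So $\varphi(c)=-1$, and both sides of the formula are zero. If $J\cap c$ is empty, the formula is immediate.
\end{proof}

\subsection{The Second Moment}

For independent $\theta,\theta'$, let $\kappa=\E_{Q_0}[(\rho_\theta-1)(\rho_{\theta'}-1)]$.

\begin{lemma}\label{lem:kappa}
We have $|\kappa|\le2\mu$ always, $\E[\kappa]=0$, and $\E[\kappa^2]\le17\mu^2/R$.
\end{lemma}

\begin{proof}
Primes denote objects belonging to $\theta'$. By Lemma~\ref{lem:ratio}, \eqref{eq:fourier} and orthogonality of characters, $\kappa=\kappa_1+\kappa_2$, where
\[
\kappa_1=\frac1K\sum_u2^{-t_u-t'_u}\sum_{\eta\in\Omega_u\cap\Omega'_u}(-1)^{\langle\eta,z+z'\rangle},
\qquad
\kappa_2=\frac{\one[w=w']}{M}\sum_{j\in J\cap J'}s_js'_j .
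\]
Setting $\theta'=\theta$ shows $\E_{Q_0}[(\rho_\theta-1)^2]=W+\mu\le2\mu$. The first claim follows by Cauchy--Schwarz. Averaging over $z$ gives $\E[\kappa_1]=0$, and averaging over $s$ gives $\E[\kappa_2]=\E[\kappa_1\kappa_2]=0$.

Given the other parameters, $J$ and $J'$ are independent uniform translates of fixed subspaces. So $|J\cap J'|$ has conditional mean $(\mu M)^2/2^{4f}$, and
\[
\E[\kappa_2^2]=\frac1K\cdot\frac{\mu^2}{2^{4f}}=\frac{\mu^2}R .
\]

The frequencies $\eta$ appearing in $\kappa_1$ are all distinct. Averaging over $z$, and then using the independence of $\theta$ and $\theta'$, we get
\[
\E[\kappa_1^2]=\frac1{K^2}\sum_u\ \sum_{\eta\in\F_2^{\mathcal E\setminus F_u}}\Big(\E\big[4^{-t_u}\one[\eta\in\Omega_u]\big]\Big)^2 .
\]
Fix $u$, $\eta$ and $w\ne u$. For uniform $\alpha$, the event $\eta\in\Omega_u$ has probability $2^{t_u-3f}$. By Lemma~\ref{lem:good}, conditioning on goodness at most doubles this. Averaging over $w$ bounds the inner expectation by $2\cdot2^{-3f}W$. Hence, by Lemma~\ref{lem:code},
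\[
\E[\kappa_1^2]\le\frac{4W^2}{K2^{3f}}=\frac{4\cdot2^fW^2}R\le\frac{4}{K^4R}=\frac{16\mu^2}R.\qedhere
\]
\end{proof}

\subsection{Hardness of Identity Testing at In-Degree Two}

For $\pi\in[0,1]$, let $Q_0^\pi$ be the distribution that outputs a sample of $Q_0$ with probability $\pi$, and a blank otherwise. Define $P_\theta^\pi$ in the same way.

\begin{lemma}\label{lem:net}
There is a DAG on $O(2^{4f})$ binary nodes, with in-degree and out-degree at most $2$, on which $Q_0^\pi$ and all $P_\theta^\pi$ are Bayes nets, under one common injective encoding of the outcomes.
\end{lemma}

\begin{proof}
Deterministic gates are allowed as nodes, and we use four layers.
\begin{enumerate}
\item Take a binary tree whose leaves are the cells, with an indicator node $E_v$ for each vertex $v$. The root indicator has law $\Bern(\pi)$. If $v$ has children $v_0,v_1$, then $E_{v_1}$ has the single parent $E_v$. It is $0$ when $E_v=0$, and a biased bit otherwise. We set $E_{v_0}=E_v\wedge\neg E_{v_1}$. Suitable biases produce any distribution on cells. This takes $O(M)$ nodes.
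\item For $e\in\mathcal E$ and $b\in\F_2$, let $O_{e,b}$ be the OR of the leaf indicators of those cells that contain a point $j$ with $j_e=b$. This takes $O(fM)$ gates of fan-in two.
\item For each point $j$, compute $A_j=\bigwedge_eO_{e,j_e}$. Since cells are subcubes, $A_j=1$ exactly when the output is not blank and $j$ lies in the chosen cell. Sharing the conjunctions of common prefixes, this takes $O(2^{4f})$ gates in total.
\item For each point $j$, add a node with the single parent $A_j$. It is $0$ when $A_j=0$, and encodes $y_j$ otherwise. Its conditional law is uniform, except that under $P_\theta^\pi$ it is constant when $j\in J$.
\end{enumerate}
The values of all nodes determine the outcome and are determined by it, in a way that does not depend on $\theta$. Since $fM=12r\,2^{37r}=O(2^{48r})$, there are $O(2^{4f})$ nodes and edges. Trees of copy gates reduce the out-degree to two, at the cost of a constant factor.
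\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $R$ disjoint copies of the DAG of Lemma~\ref{lem:net}. They have $O(R2^{4f})=O(K^{97})$ nodes in total. Choose the largest $r$ for which this bound is at most $n$, and pad with isolated constant nodes. Then $R=K^{49}=\Omega(n^{49/97})$.

Let $\pi=8\eps^2/(R\mu)\le1$. Let $Q$ be the product of $R$ copies of $Q_0^\pi$. Let $P$ be the product of $P^\pi_{\theta_1},\dots,P^\pi_{\theta_R}$, for independent $\theta_1,\dots,\theta_R$.

{\em Every such $P$ is far from $Q$.} In one copy, consider the event that the cell has type $w$ and contains a point $j\in J$ with $y_j\ne s_j$. It has probability $\pi\mu/2$ under $Q_0^\pi$ and probability $0$ under $P_\theta^\pi$. By Fact~\ref{fact:dist}, each copy has squared Hellinger distance at least $\pi\mu/4=2\eps^2/R$. Therefore
\[
\dhel^2(P,Q)\ge1-e^{-2\eps^2}>\eps^2\qquad\text{for }0<\eps\le3/4 .
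\]

{\em Few samples cannot detect this.} Let $m\le R/(80\eps^2)$, so that $m\pi\le1/(10\mu)$. Let $\bar P$ be the law of $m$ samples from $P$, averaged over $\theta_1,\dots,\theta_R$. In one copy, the $Q_0^\pi$-expectation of the product of the likelihood ratios for $\theta$ and $\theta'$ is $1+\pi\kappa$. By independence across samples and across copies,
\[
1+\dchi(\bar P,Q^{\otimes m})=\big(\E[(1+\pi\kappa)^m]\big)^R .
\]
Lemma~\ref{lem:kappa} gives $|m\pi\kappa|\le1/5$. Using $e^x\le1+x+x^2$ for $|x|\le1$, and Lemma~\ref{lem:kappa} again,
\[
\E[(1+\pi\kappa)^m]\le\E[e^{m\pi\kappa}]\le1+(m\pi)^2\,\frac{17\mu^2}R\le1+\frac{0.17}R .
\]
Hence $\dtv(\bar P,Q^{\otimes m})\le\frac12\sqrt{e^{0.17}-1}<1/3$, and no tester using $m$ samples is correct with probability $2/3$ in both cases.

Finally, for $\eps=3/4$ every alternative has $\dtv(P,Q)\ge\dhel^2(P,Q)>1/2$. This gives the last statement.
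\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:mart}}

Reveal the outcomes coin by coin, for all $m$ samples at once. Condition on everything before coin $a\in\mathcal C_\ell$, and drop the subscript $a$ from $K,w,p,q,\delta,d$. The $K$ retained outcomes are independent $\Bern(p)$ variables. Write them as $p+\beta_1,\dots,p+\beta_K$. Then
\[
T_a-d=w\Big(\sum_{k\ne k'}\beta_k\beta_{k'}+2(K-1)\delta\sum_k\beta_k\Big).
\]
This has conditional mean zero. With $\nu=p(1-p)\le q+|\delta|$, its conditional variance is
\[
2w^2K(K-1)\nu^2+4w^2K(K-1)^2\delta^2\nu .
\]
Both terms vanish if $K\le1$. Otherwise we use $wKq\le1$ and $w\le\tau$. The first term is at most
\[
4w^2K(K-1)(q^2+\delta^2)\le4+4\tau d .
\]
The second term is at most
\[
4d\,w(K-1)(q+|\delta|)\le4d+4d\sqrt{wd}\le 4d+4\sqrt\tau\,d^{3/2}.
\]
Since $\tau\ge1$, the conditional variance of $T_a$ is at most
\begin{equation}\label{eq:var}
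4\cdot\one[K_a\ge2]+8\tau d_a+4\sqrt\tau\,d_a^{3/2}.
\end{equation}

Suppose $P=Q$. Then all $d_a$ vanish, and $\E[Z]\le N\min\{1,(mt)^2\}=\tau^2$. Martingale differences are orthogonal, so \eqref{eq:var} gives $\E[T^2]\le4\tau^2$. The first claim follows from Markov's inequality applied to $Z$ and to $T^2$.

Now let $P$ be arbitrary. For $x\ge2\lambda\tau$, define
\[
M_x=\sum_a(T_a-d_a)\,\one\Big[\sum_{b\le a}d_b\le2x\ \text{ and }\ \sum_{b\le a}\one[K_b\ge2]\le\lambda\tau^2\Big],
\]
where $a$ and $b$ range over $\mathcal C_\ell$. The indicator is determined before coin $a$ is revealed. So $M_x$ is a sum of martingale differences, and \eqref{eq:var} gives
\[
\E[M_x^2]\le4\lambda\tau^2+16\tau x+12\sqrt\tau\,x^{3/2}.
\]
If $x\le D<2x$ and the test accepts, then every indicator equals $1$, and $M_x=T-D\le-x/2$. This event therefore has probability at most
\[
\frac{16\lambda\tau^2}{x^2}+\frac{64\tau}x+48\sqrt{\frac\tau x}.
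\]
Summing over $x=2^iC_1\lambda\tau$ for $i\ge0$ gives $O(C_1^{-1/2})$, which is at most $1/20$ for a large constant $C_1$. \qed

\end{document}
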